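\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the bound on induced $P$-free subsets of the grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tomon proved that if $P$ is a poset and $n\geq \dim P$, then a subset of the grid $[k]^{n}$ with no induced copy of $P$ has size at most $C_{P}$ times the width of $[k]^{n}$, where $C_{P}$ depends only on $P$. We give a short proof of this theorem from first principles. It needs neither partitions into long chains nor an estimate of the width, and it includes a proof of the Klazar--Marcus theorem in which only one coordinate is contracted at each step.
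\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. All posets in this paper are finite and nonempty. A \emph{copy} of a poset $P$ in a poset $Q$ is a subset of $Q$ which, with the inherited order, is isomorphic to $P$. A subset of $Q$ is \emph{$P$-free} if it contains no copy of $P$. Methuku and P\'alv\"olgyi \cite{MP} proved the following conjecture of Katona and of Lu and Milans \cite{LM}.

\begin{theorem}[Methuku, P\'alv\"olgyi \cite{MP}]\label{thm:boolean}
For every poset $P$ there is a constant $C(P)$ such that, for all $n$, every $P$-free subset of the Boolean lattice $2^{[n]}$ has at most $C(P)\binom{n}{\lfloor n/2\rfloor}$ elements.
\end{theorem}

Our subject is the extension of this theorem to grids. We order $\mathbb{Z}^{n}$ coordinatewise, and call a product of $n$ finite nonempty intervals of integers a \emph{grid}. The \emph{width} $w(Q)$ of a poset $Q$ is the maximum size of an antichain in $Q$. The \emph{dimension} $\dim P$ is the least $d\geq 1$ admitting bijections $L_{1},\dots,L_{d}:P\to[|P|]$ such that
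\begin{equation}\label{eq:realizer}
p\leq_{P}q\quad\Longleftrightarrow\quad L_{i}(p)\leq L_{i}(q)\ \text{ for all }i\in[d].
\end{equation}

\begin{theorem}[Tomon \cite{T2}]\label{thm:main}
For every poset $P$ there is a constant $C_{P}$ such that, for all integers $k\geq 1$ and $n\geq\dim P$, every $P$-free set $S\subset[k]^{n}$ satisfies $|S|\leq C_{P}\,w([k]^{n})$.
\end{theorem}

The case $k=2$ gives Theorem \ref{thm:boolean}. The proof in \cite{T2} splits the $n$ coordinates into $d=\dim P$ groups and partitions each of the resulting $d$ factors into chains. This divides $[k]^{n}$ into products of $d$ chains, where the problem becomes one about matrix patterns, a connection discovered in \cite{MP}. The argument then relies on three outside results:
\begin{enumerate}
\item the theorem of Klazar and Marcus \cite{KM}, which extends that of Marcus and Tardos \cite{MT} to $d$-dimensional matrices;
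\item Tomon's theorem \cite{T1} on partitioning unimodal normalized matching posets into long chains, together with the fact that grids are such posets;
\item the estimate $w([k]^{n})=\Theta(k^{n-1}/\sqrt{n})$ for $k\geq 2$, see \cite{A}.
\end{enumerate}
A later paper of Tomon \cite{T3} improves the constant for posets of bounded height when $n>2|P|$. It replaces the first result by a more involved argument, and again uses the second and the third.

We keep Tomon's division into products of chains, but assume none of these results. In Section \ref{sect:patterns} we prove the first by a short induction on boxes whose sides form a geometric progression. The second turns out to be unnecessary: we only need chains that are \emph{few} and \emph{short}, and in Section \ref{sect:chains} we get these by cutting up symmetric chains. The third is replaced by the inequality $k^{n}w([k]^{n})\leq 2w([k]^{2n})$, which follows by counting pairs of points. This inequality and Theorem \ref{thm:main} are proved in Section \ref{sect:thm}. Section \ref{sect:products} records what the argument gives for products of other posets.

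\section{Forbidden patterns in boxes}\label{sect:patterns}

Fix a positive integer $a$. Call a set $S\subset\mathbb{Z}^{d}$ \emph{full} if for each $i\in[d]$ there are disjoint intervals $I_{i,1}<\dots<I_{i,a}$ such that $S$ meets all $a^{d}$ of the cells $I_{1,j_{1}}\times\dots\times I_{d,j_{d}}$. This is the property of containing an $a$-grid in the sense of \cite{KM}; see also the interval minors of Fox \cite{F}. Fullness is preserved by adding points and by permuting the coordinates. The \emph{density} of a subset $S$ of a finite set $B$ is $|S|/|B|$.

Put $s=2a$ and consider the boxes
$$B_{d}(m)=[m]\times[sm]\times\dots\times[s^{d-1}m].$$
The reason for this shape is that dividing the longest side of $B_{d}(sm)$ by $s^{d}$ gives $B_{d}(m)$, up to the order of the coordinates.

The next theorem is a form of the Klazar--Marcus theorem. The contraction and the pigeonhole step in its proof come from \cite{MT}, and the induction on $d$ comes from \cite{KM}. Those papers, like \cite{MP}, cut a cube into small cubes and classify these by their projections in every direction. The shape of $B_{d}(m)$ lets us work with one-dimensional segments instead.

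\begin{theorem}\label{thm:pattern}
For every $d\geq 1$ there is a constant $b_{d}\geq 1$, depending only on $a$ and $d$, such that if $m\in\{1,s,s^{2},\dots\}$ and $S\subset B_{d}(m)$ is not full, then $S$ has density at most $b_{d}/m$.
\end{theorem}

\begin{proof}
We use induction on $d$. Any $a$ points of $\mathbb{Z}$ form a full set, so we may take $b_{1}=a$. For $d\geq 2$, let $t=s^{d}$ and $b_{d}=2t^{a}b_{d-1}$. The claim is trivial for $m=1$. We assume it for $m$, and consider a set
$$S\subset B_{d}(sm)=B_{d-1}(sm)\times[tm]$$
that is not full. Cut $[tm]$ into intervals $J_{1}<\dots<J_{m}$ of size $t$. This partitions the box into the \emph{segments} $\{y\}\times J_{j}$, where $y\in B_{d-1}(sm)$ and $j\in[m]$.

The pairs $(j,y)$ whose segments meet $S$ form a subset of $[m]\times B_{d-1}(sm)=B_{d}(m)$. This subset is not full, for otherwise replacing each index $j$ by the interval $J_{j}$ would show that $S$ is full. Hence the proportion of segments that meet $S$ is at most $b_{d}/m$.

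Call a segment \emph{heavy} if it contains at least $a$ points of $S$. Fix $j\in[m]$. For each $a$-element set $T\subset J_{j}$, the set $Y=\{y:\{y\}\times T\subset S\}$ is not full, for otherwise $Y\times T\subset S$ would be full. So $Y$ has density at most $b_{d-1}/(sm)$ in $B_{d-1}(sm)$. As there are at most $t^{a}$ choices of $T$ for each $j$, the proportion of heavy segments is at most $t^{a}b_{d-1}/(sm)=b_{d}/(2sm)$.

In a segment that is not heavy, $S$ has density less than $a/t\leq a/s^{2}=1/(2s)$. Averaging over the segments, we find that the density of $S$ is at most
\[
\frac{1}{2s}\cdot\frac{b_{d}}{m}+\frac{b_{d}}{2sm}=\frac{b_{d}}{sm}.\qedhere
\]
\end{proof}

As in \cite{MP,T2}, this gives a bound for $P$-free sets in dimension $\dim P$.

\begin{corollary}\label{cor:pattern}
For every poset $P$ of dimension $d$ there is a constant $c_{P}$ such that, for all integers $\ell\geq 1$, every $P$-free set $S\subset[\ell]^{d}$ satisfies $|S|\leq c_{P}\ell^{d-1}$.
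\end{corollary}

\begin{proof}
Let $a=|P|$ and take $L_{1},\dots,L_{d}$ as in \eqref{eq:realizer}. Suppose that $S$ is full, and for each $p\in P$ pick a point $x^{p}\in S$ in the cell $I_{1,L_{1}(p)}\times\dots\times I_{d,L_{d}(p)}$. Then $x^{p}_{i}\leq x^{q}_{i}$ exactly when $L_{i}(p)\leq L_{i}(q)$, so these points form a copy of $P$, a contradiction.

Thus $S$ is not full. Let $m$ be the power of $s$ with $\ell\leq m<s\ell$. Since $S\subset B_{d}(m)$, Theorem \ref{thm:pattern} gives $|S|\leq b_{d}s^{d(d-1)/2}m^{d-1}\leq b_{d}s^{d^{2}}\ell^{d-1}$.
\end{proof}

\section{Decomposition into short chains}\label{sect:chains}

The \emph{rank} of $x\in\mathbb{Z}^{n}$ is $r(x)=x_{1}+\dots+x_{n}$. Points of equal rank form an antichain. For a grid $G$, let $\sigma(G)$ be the sum of the ranks of its least and greatest elements, and let
$$M(G)=\{x\in G: r(x)=\lfloor\sigma(G)/2\rfloor\}$$
be its \emph{middle level}. The following lemma is classical. We include its usual proof to keep the paper self-contained.

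\begin{lemma}[de Bruijn, Tengbergen, Kruyswijk \cite{BTK}]\label{lem:scd}
Every grid $G$ has width $|M(G)|$ and can be partitioned into $|M(G)|$ chains.
\end{lemma}

\begin{proof}
Call a chain in $G$ \emph{symmetric} if its ranks are consecutive integers, the first and last of which add up to $\sigma(G)$. We show by induction on the number of factors that $G$ has a partition into symmetric chains. A single interval is itself a symmetric chain. If $c_{0}<\dots<c_{p}$ is a symmetric chain in $G$ and $Z=\{z_{0}<\dots<z_{q}\}$ is an interval, then the product of this chain with $Z$ is partitioned into the chains
$$(c_{i},z_{0})<\dots<(c_{i},z_{q-i})<(c_{i+1},z_{q-i})<\dots<(c_{p},z_{q-i}),\qquad 0\leq i\leq\min\{p,q\},$$
and these are symmetric in $G\times Z$. This completes the induction.

A symmetric chain contains exactly one point of $M(G)$, so the partition has $|M(G)|$ chains. Consequently no antichain is larger than the antichain $M(G)$.
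\end{proof}

\begin{corollary}\label{cor:chain}
For every integer $\ell\geq 1$, a grid $G$ can be partitioned into at most $w(G)+|G|/\ell$ chains, each with at most $\ell$ elements.
\end{corollary}

\begin{proof}
Cut each of the $w(G)$ chains $C$ given by Lemma \ref{lem:scd} into $\lceil|C|/\ell\rceil\leq 1+|C|/\ell$ pieces of size at most $\ell$.
\end{proof}

\section{Proof of the main theorem}\label{sect:thm}

Fix $k$, and let $\delta_{n}=w([k]^{n})/k^{n}\in(0,1]$. All we need to know about these numbers is that they decrease slowly. To see this, we sort pairs of points by their difference. A similar device, sorting pairs of sets by their union and intersection, is familiar from injective proofs of log-concavity.

\begin{lemma}\label{lem:double}
For every $n\geq 1$, we have $\delta_{n+1}\leq\delta_{n}\leq 2\delta_{2n}$.
\end{lemma}

\begin{proof}
The first inequality holds because $[k]^{n+1}$ is the union of $k$ copies of $[k]^{n}$.

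For the second, let $A$ be a largest antichain in $R=[k]^{n}$, and put $N=n(k+1)$. For $z\in\mathbb{Z}^{n}$, let
$$G_{z}=\{x\in R: x+z\in R\}.$$
If $G_{z}$ is nonempty, then it is a grid whose $i$-th factor has endpoints $\max\{1,1-z_{i}\}$ and $\min\{k,k-z_{i}\}$. These add up to $k+1-z_{i}$, so $\sigma(G_{z})=N-r(z)$. Hence a point $x\in G_{z}$ lies in $M(G_{z})$ exactly when $r(x)+r(x+z)\in\{N-1,N\}$.

By Lemma \ref{lem:scd}, we have $|A\cap G_{z}|\leq|M(G_{z})|$. Summing over the nonempty $G_{z}$ and writing $y=x+z$, we get
$$|A\times R|=\sum_{z}|A\cap G_{z}|\leq\sum_{z}|M(G_{z})|=\big|\{(x,y)\in R\times R: r(x)+r(y)\in\{N-1,N\}\}\big|.$$
The set on the right is a union of two antichains of $[k]^{2n}$. Thus $k^{n}w([k]^{n})\leq 2w([k]^{2n})$, and we divide by $k^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=\dim P$ and $\ell=\lceil 1/\delta_{n}\rceil\leq 2/\delta_{n}$. Write $[k]^{n}=[k]^{n_{1}}\times\dots\times[k]^{n_{d}}$ with every $n_{i}\geq\lfloor n/d\rfloor\geq 1$. Since $n\leq 2dn_{i}\leq 2^{d}n_{i}$, Lemma \ref{lem:double} gives
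$$\delta_{n_{i}}\leq 2^{d}\delta_{2^{d}n_{i}}\leq 2^{d}\delta_{n}.$$
So by Corollary \ref{cor:chain}, the factor $[k]^{n_{i}}$ can be partitioned into at most $(\delta_{n_{i}}+1/\ell)k^{n_{i}}\leq(2^{d}+1)\delta_{n}k^{n_{i}}$ chains of size at most $\ell$.

Taking one chain from each factor in all possible ways, we partition $[k]^{n}$ into at most $(2^{d}+1)^{d}\delta_{n}^{d}k^{n}$ products of $d$ chains. Each product is isomorphic to an induced subposet of $[\ell]^{d}$, so by Corollary \ref{cor:pattern} it contains at most $c_{P}\ell^{d-1}$ points of $S$. Therefore
\[
|S|\leq(2^{d}+1)^{d}\delta_{n}^{d}k^{n}\cdot c_{P}\left(\frac{2}{\delta_{n}}\right)^{d-1}=2^{d-1}(2^{d}+1)^{d}c_{P}\cdot w([k]^{n}).\qedhere
\]
\end{proof}

The constant obtained is $C_{P}=(2|P|)^{O(d^{2}|P|)}$, and we have not tried to optimize it. The better value $2^{O_{d}(|P|)}$ follows, as it does in \cite{T2}, if one takes $c_{P}$ from the work of Geneson and Tian \cite{GT}.

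\section{Products of other posets}\label{sect:products}

Since we never asked for the chains to be long, most of the argument applies to arbitrary factors.

\begin{theorem}\label{thm:products}
Let $P$ be a poset of dimension $d$, let $0<\delta\leq 1$, and let $Q_{1},\dots,Q_{d}$ be posets with $w(Q_{i})\leq\delta|Q_{i}|$. Then every $P$-free subset of $Q=Q_{1}\times\dots\times Q_{d}$, ordered coordinatewise, has density at most $2^{2d-1}c_{P}\delta$.
\end{theorem}

\begin{proof}
Dilworth's theorem \cite{D} states that a finite poset of width $w$ can be partitioned into $w$ chains. Cutting these as in Corollary \ref{cor:chain}, with $\ell=\lceil 1/\delta\rceil$, we partition $Q_{i}$ into at most $2\delta|Q_{i}|$ chains of size at most $\ell$. By Corollary \ref{cor:pattern}, each of the at most $(2\delta)^{d}|Q|$ products of these chains contains at most $c_{P}(2/\delta)^{d-1}$ points of a $P$-free set.
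\end{proof}

In this generality there is no bound in terms of $w(Q)$ alone. For example, $[2]\times[N]$ has width at most $2$, but its subset $\{1\}\times[N]$ contains no two-element antichain. For the grid $[k]^{n}$, it is Lemma \ref{lem:double} that links the widths of the factors to the width of the product.

\end{document}
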